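\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}

\title[Asymmetric additive energy of polynomials]{A short proof that polynomials have small asymmetric additive energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of McGrath's power-saving bound for the asymmetric additive energy of a polynomial, and of his underlying theorem on integer points of affine hypersurfaces. One sieve argument treats every degree $d\geq 3$ and gives the exponent $11/6+\epsilon$. Its only deep input is the Riemann Hypothesis for curves over finite fields.
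\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\Z[x]$ have degree $d\geq 3$. For $k\in\Z$ and $B\geq 1$, write $E_f(B;k)$ for the number of solutions of
\begin{equation}\label{eq:energy}
f(x_1)+f(x_2)=f(x_3)+f(x_4)+k
\end{equation}
in positive integers $x_i\leq B$. This is the \emph{symmetric} additive energy of $f$ if $k=0$, and the \emph{asymmetric} additive energy if $k\neq0$.

The symmetric energy is dominated by the diagonal solutions; Browning~\cite{Browning} completed the proof of this and describes its history. When $k\neq0$ there is no diagonal, and the problem is to save a power of $B$ over the divisor bound $B^{2+\epsilon}$, uniformly in $k$. For $f(x)=x^d$ such a saving goes back to Hooley~\cite{Hooley} when $d=3$ and to Marmon~\cite{Marmon} when $d\geq5$. McGrath~\cite[Theorem~1.1]{McGrath} settled the general case with the bound $E_f(B;k)\ll_f B^{2-1/(50d)}$. His proof, the only one we know of, has two parts. For $d\geq5$ it uses the determinant method and an analysis of lines on surfaces. For $d\in\{3,4\}$ it uses Browning's polynomial sieve, Deligne's theorem and the Bombieri--Pila bound.

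We show that a single, much shorter, argument suffices.

\begin{theorem}\label{theo:main}
Let $f\in\Z[x]$ have degree $d\geq3$, and let $\epsilon>0$. Then, uniformly in integers $k\neq0$,
\[
E_f(B;k)\ll_{f,\epsilon}B^{11/6+\epsilon}.
\]
\end{theorem}

As in~\cite{McGrath}, this is a special case of a result about a family of hypersurfaces.

\begin{theorem}\label{theo:general}
Let $d\geq3$. Let $f,g\in\Z[x,y]$ have degrees $d$ and $d-1$, with leading forms $f_d$ and $g_{d-1}$, and let $a,b,k$ be non-zero integers. Write $M_{f,g}(B;k)$ for the number of solutions of
\begin{equation}\label{eq:general}
f(x_1,x_2)=(ax_3-bx_4)g(x_3,x_4)+k
\end{equation}
in positive integers $x_i\leq B$. Assume that:
\begin{enumerate}
\item the curve $f(x,y)=k$ contains no line defined over $\Q$;
\item the form $f_d$ is square-free;
\item $g_{d-1}(b,a)\neq0$.
\end{enumerate}
Then, for every $\epsilon>0$,
\[
M_{f,g}(B;k)\ll_{f,g,a,b,\epsilon}B^{11/6+\epsilon}.
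\]
\end{theorem}

Taking $\epsilon=1/12$ gives \cite[Theorem~1.2]{McGrath}, where the exponent is again $2-1/(50d)$ and the condition $d\geq3$ is understood. Our hypotheses are weaker. McGrath requires $(ax-by)g_{d-1}$ to be square-free, which implies (3), and he imposes a fourth condition when $d=4$.

In a remark following his theorem, McGrath records the finer exponents $2-1/(3d)+\epsilon$ for $d\in\{3,4\}$ and
\[
1+\max\Big\{\frac12,\ \frac{2}{\sqrt d}+\frac1{d-1}-\frac1{(d-2)\sqrt d}\Big\}+\epsilon
\]
for $d\geq5$. Our exponent is smaller than these for $3\leq d\leq7$. For $d\geq8$ the bound in that remark is sharper than ours, and we do not recover it.

\subsection{Applications}
The corollaries in \cite[Section~1.1]{McGrath}, on Weyl sums and on the large sieve with polynomial moduli, use only the statement of the energy bound. They can therefore be based on the proof given here.

For odd $d$ we may also take $f=x^d+y^d$, $g=-(x^d+y^d)/(x+y)$ and $(a,b)=(1,-1)$ in Theorem~\ref{theo:general}. This shows that a positive integer $N$ has $O_{d,\epsilon}(N^{11/(6d)+\epsilon})$ representations as a sum of four positive $d$th powers, which is the bound of Hooley~\cite{Hooley} and Wisdom (see \cite[Section~1]{Marmon}). In particular, lowering $11/6$ in Theorem~\ref{theo:general} would improve Hooley's bound for four cubes, which Browning and Verzobio~\cite{BV} report to be unbeaten.

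\subsection{Deducing Theorem~\ref{theo:main} from Theorem~\ref{theo:general}}
This step follows \cite[Section~1.2]{McGrath}. Let $\phi\in\Z[x]$ have degree $d$ and leading coefficient $c$. Take $a=b=1$ and
\[
f(x,y)=(x-y)g(x,y)=\phi(x)-\phi(y),
\]
so that $E_\phi(B;k)=M_{f,g}(B;k)$. Then $f_d=c(x^d-y^d)$ is square-free, and $g_{d-1}(1,1)=cd\neq0$. A line in the curve $f=k$ cannot be vertical, so it would give an identity $\phi(x)-\phi(\lambda x+\mu)=k$. If $\lambda\neq1$, the left side vanishes at $x=\mu/(1-\lambda)$. If $\lambda=1$, the left side is zero or has degree $d-1$. Both cases are impossible when $k\neq0$, so Theorem~\ref{theo:general} applies.

\section{Proof outline of Theorem~\ref{theo:general}}

We fix $h=ax_3-bx_4$. For a solution of~\eqref{eq:general}, the integer $f(x_1,x_2)-k$ is divisible by $h$, and it is a value of a one-variable polynomial of degree $d-1$. The first property essentially gives the trivial bound. We save a power of $B$ by sieving for the second property among pairs that have the first. This plan is due to Hooley, and it is also the starting point of the sieve arguments in \cite{Browning,McGrath}.

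Our sieve is a second moment inequality, as in Heath-Brown's square sieve~\cite{HB}. Its weights are indicator functions of value sets with the mean removed. Bonolis~\cite{Bonolis} used such weights, together with the value set bound in~\cite{Turnwald}, and expanded them into trace functions. The following three observations make the present proof short.

\begin{enumerate}
\item The Fourier coefficients of the weights need not be bounded individually. After Poisson summation each of them occurs at most once, so Parseval's identity is enough, just as in the large sieve. Thus no exponential sums over surfaces arise, no auxiliary varieties depending on $h$ have to be smooth, and all degrees are treated alike.
\item Divisibility by $h$ can be relaxed to divisibility by its radical, at a cost of $B^\epsilon$ on average. Thus no prime power moduli arise.
\item If the residue $0$ is never sieved out, then the points of the curve $f=k$ survive the sieve for every $h$. Thus the case $h=0$ needs no separate estimate.
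\end{enumerate}

We quote two classical consequences of the Riemann Hypothesis for curves.

\begin{prop}[Weil~\cite{Weil}]\label{prop:weil}
A smooth projective plane curve of degree $d$ over $\F_p$ has $p+O_d(p^{1/2})$ points over $\F_p$.
\end{prop}

\begin{prop}[Bombieri {\cite[Theorem~6]{Bombieri}}]\label{prop:bombieri}
Let $\ell$ be a prime, let $G\in\F_\ell[x,y]$ have degree at most $d$, and let $\bn\in\F_\ell^2$ be non-zero. Suppose that $G$ does not vanish identically on any line $\bn\cdot\bx=\tau$ with $\tau\in\overline{\F}_\ell$. Then
\[
\sum_{\substack{\bx\in\F_\ell^2\\ G(\bx)=0}}e^{2\pi i\,\bn\cdot\bx/\ell}\ll_d\ell^{1/2}.
\]
\end{prop}

The curve may be reducible here; see also~\cite{CS}. Bombieri's hypothesis is that on no absolutely irreducible component does $\bn\cdot\bx$ have the form $\theta^\ell-\theta$ with $\theta$ a rational function. This holds for $\ell>d$, because on each component $\bn\cdot\bx$ is non-constant and has poles of order at most $d$. For $\ell\leq d$ the bound is trivial.

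\section{Notation}

From now on we assume the hypotheses of Theorem~\ref{theo:general}. Implied constants may depend on $f,g,a,b$ and $\epsilon$, but never on $k$ or $h$. The value of $\epsilon$ may change from one occurrence to the next. We may suppose that $B$ is large, and also that $|k|\ll B^d$, since otherwise~\eqref{eq:general} has no solutions with $1\leq x_i\leq B$. Put
\[
F=f-k,\qquad H=(|a|+|b|)B,\qquad Q=H^{1/6}.
\]
The letters $p,q,\ell$ denote primes. The symbol $\sum_h$ denotes a sum over the integers $0<|h|\leq H$, and $r_h=\prod_{\ell\mid h}\ell$ is the radical of $h$. We write $e_r(t)=e^{2\pi it/r}$, and $|\bn|$ for the maximum norm of $\bn\in\Z^2$. We shall use the standard bound $C^{\omega(n)}\ll_{C,\epsilon}|n|^\epsilon$, where $\omega(n)$ is the number of primes dividing $n\neq0$.

\section{Proof of Theorem~\ref{theo:general}: the sieve}

For $0<|h|\leq H$, define
\[
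P_h(z)=h\,g\Big(z,\frac{az-h}{b}\Big)\in\Z[1/b][z].
\]
By hypothesis (3), this has degree $d-1$, with leading coefficient $hb^{1-d}g_{d-1}(b,a)$. Let
\[
\cS_h=\big\{\bx\in\Z^2\cap[1,B]^2:\ r_h\mid F(\bx)\text{ and }F(\bx)\in P_h(\Z)\cup\{0\}\big\}.
\]
Consider a solution of~\eqref{eq:general}, and put $\bx=(x_1,x_2)$ and $h=ax_3-bx_4$. If $h\neq0$, then $h\mid F(\bx)$ and $F(\bx)=P_h(x_3)$. So $\bx\in\cS_h$, and the pair $(h,\bx)$ arises from at most $d-1$ solutions. If $h=0$, then $F(\bx)=0$. Such a point $\bx$ arises from at most $B$ solutions with $h=0$, and it lies in all of the $2\lfloor H\rfloor\geq B$ sets just defined. Hence
\begin{equation}\label{eq:slice}
M_{f,g}(B;k)\leq d\sum_h\#\cS_h.
\end{equation}

We next show that $\cS_h$ misses a positive proportion of the residue classes modulo many primes.

\begin{lemma}\label{lemma:local}
Let $p\equiv1\pmod{d-1}$ be sufficiently large in terms of $f,g,a,b$, and suppose that $p\nmid h$. Then the set
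\[
\Omega_p=\big\{\bx\in\F_p^2:\ F(\bx)\notin P_h(\F_p)\cup\{0\}\big\}
\]
has at least $p^2/(2d)$ elements.
\end{lemma}

\begin{proof}
First we show that $P_h$ omits many values. The argument combines Hermite's criterion with Turnwald's proof~\cite{Turnwald} of Wan's value set bound. Recall that if $A\in\F_p[t]$ has degree at most $p-1$, then $\sum_{t\in\F_p}A(t)$ is minus the coefficient of $t^{p-1}$.

Modulo $p$, the polynomial $P_h$ still has degree $d-1\geq2$. Put $D=(p-1)/(d-1)<p-1$, and let $\nu(t)$ be the number of $z\in\F_p$ with $P_h(z)=t$. Suppose that $\nu(t)\neq1$ for at most $D$ values of $t$. Choose $R\in\F_p[t]$ of degree exactly $D$ vanishing at all of them. Then, in $\F_p$,
\[
\sum_zR(P_h(z))=\sum_t\nu(t)R(t)=\sum_tR(t)=0.
\]
This is impossible, because $R\circ P_h$ has degree exactly $p-1$. So $\nu(t)\neq1$ for more than $D$ values of $t$. The integers $\nu(t)-1$ sum to zero, so at least half of these values have $\nu(t)=0$. Thus $P_h$ omits more than $D/2$ values.

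Next we show that $F$ takes almost every value about $p$ times. By hypothesis (2) and Euler's identity, the forms $\partial_xf_d$ and $\partial_yf_d$ have no common projective zero. The same holds over $\overline{\F}_p$ when $p$ does not divide their resultant. Hence every curve $F=t$ is smooth at infinity. Moreover $\partial_xf$ and $\partial_yf$ are coprime modulo $p$, so they have at most $(d-1)^2$ common zeros by B\'ezout's theorem. For all but at most $(d-1)^2$ values of $t\in\F_p$, the projective closure of $F=t$ is therefore smooth, and it has $p+O(p^{1/2})$ affine points by Proposition~\ref{prop:weil}. Consequently, for large $p$,
\[
\#\Omega_p\geq\Big(\frac{p-1}{2(d-1)}-1-(d-1)^2\Big)\big(p-O(p^{1/2})\big)\geq\frac{p^2}{2d}.\qedhere
\]
\end{proof}

Let $\cP_h$ be the set of primes $p\in(Q/2,Q]$ with $p\equiv1\pmod{d-1}$ and $p\nmid h$. Only $O(1)$ primes exceeding $Q/2$ divide $h$, so $\#\cP_h\gg Q/\log Q$ by the prime number theorem in arithmetic progressions. For $p\in\cP_h$ and $\bx\in\Z^2$, set
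\[
\psi_p(\bx)=\frac{\#\Omega_p}{p^2}-\mathbf{1}_{\Omega_p}(\bx\bmod p).
\]
This function has mean zero modulo $p$, and $|\psi_p|\leq1$. By Lemma~\ref{lemma:local}, we have $\psi_p\geq1/(2d)$ on $\cS_h$.

To majorise the box we use the Fej\'er kernel
\[
w(x,y)=\Big(\frac{\sin(\pi x/2)}{\pi x/2}\Big)^2\Big(\frac{\sin(\pi y/2)}{\pi y/2}\Big)^2.
\]
It is non-negative, and $w\gg1$ on $[0,1]^2$. Its Fourier transform
\[
\widehat w(\xi,\eta)=4\max\{0,1-2|\xi|\}\max\{0,1-2|\eta|\}
\]
vanishes outside $(-\frac12,\frac12)^2$. For a bounded function $\psi$ on $\Z^2$, put
\[
T_h(\psi)=\sum_{\substack{\bx\in\Z^2\\ r_h\mid F(\bx)}}w(\bx/H)\psi(\bx).
\]
By positivity,
\[
(\#\cP_h)^2\,\#\cS_h\ll T_h\bigg(\Big(\sum_{p\in\cP_h}\psi_p\Big)^2\bigg).
\]
Expanding the square and using $\psi_p^2\leq1$ on the diagonal, we obtain
\begin{equation}\label{eq:sieve}
\#\cS_h\ll\frac{\log Q}{Q}\,T_h(1)+\max_{\substack{p,q\in\cP_h\\ p\neq q}}|T_h(\psi_p\psi_q)|.
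\end{equation}

\section{Estimation of exponential sums}

The only exponential sums that we need to bound individually are
\[
\Phi(r;\bn)=\sum_{\substack{\bx\bmod r\\ r\mid F(\bx)}}e_r(\bn\cdot\bx),
\]
with $r$ square-free. Cancellation can fail at a prime modulo which the curve $F=0$ contains a line. As in \cite[Lemma~7.1]{McGrath}, we use hypothesis (1) to confine the relevant primes to the divisors of a non-zero integer.

\begin{lemma}\label{lemma:phi}
For square-free $r$ we have $\Phi(r;\bzero)\ll r^{1+\epsilon}$. Moreover, for each non-zero $\bn\in\Z^2$ there is a non-zero integer $\Delta(\bn)\ll|k|\,|\bn|^{O(1)}$ such that
\[
|\Phi(r;u\bn)|^2\ll r^{1+\epsilon}\gcd(r,\Delta(\bn))
\]
for all square-free $r$ and all integers $u$ coprime to $r$.
\end{lemma}

\begin{proof}
Let $\bn=(m,n)$ and $N=m^2+n^2$. Make the substitution $\bx=(tm-sn,\,tn+sm)$, for which $\bn\cdot\bx=Nt$, and write
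\[
F(tm-sn,\,tn+sm)=\sum_{j=0}^dc_j(t)s^j,\qquad c_j\in\Z[t],\quad\deg c_j\leq d-j.
\]
Over any field in which $N\neq0$ the substitution is invertible, and $F$ vanishes identically on the line $\bn\cdot\bx=Nt$ exactly when $t$ is a common root of the $c_j$. Here $c_d$ is a constant, and $c_{d-1}(t)=\alpha t-\beta$ for some integers $\alpha,\beta$.

If $c_d\neq0$, put $\Delta(\bn)=Nc_d$. If $c_d=0$, then $\alpha\neq0$, since otherwise $t^2$ would divide the leading form, contrary to hypothesis (2). By hypothesis (1) there is then an index $j$ with $c_j(\beta/\alpha)\neq0$, and we put
\[
\Delta(\bn)=N\alpha\cdot\alpha^dc_j(\beta/\alpha).
\]
In both cases $\Delta(\bn)$ is a non-zero integer of the stated size. If $\ell\nmid\Delta(\bn)$, then $\ell\nmid N$ and the $c_j$ have no common root in $\overline{\F}_\ell$. So Proposition~\ref{prop:bombieri} gives
\[
\Phi(\ell;u\bn)\ll\ell^{1/2}\qquad\text{whenever }\ell\nmid u\Delta(\bn).
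\]
For every prime $\ell$ and every frequency we also have the trivial bound $\Phi(\ell;\,\cdot\,)\ll\ell$. Indeed, $F$ has at most $d\ell$ zeros modulo $\ell$, unless $\ell$ is one of the finitely many primes dividing all coefficients of $f_d$.

By the Chinese remainder theorem, $\Phi(r;u\bn)=\prod_{\ell\mid r}\Phi(\ell;u_\ell\bn)$ with $\ell\nmid u_\ell$, and likewise for $\bn=\bzero$. Multiplying the local bounds proves both assertions.
\end{proof}

Both the greatest common divisor and the passage to the radical are harmless on average. This is an instance of Rankin's trick.

\begin{lemma}\label{lemma:rankin}
For every non-zero integer $\Delta$,
\[
\sum_h\frac{\gcd(r_h,\Delta)}{r_h}\ll(H|\Delta|)^\epsilon.
\]
\end{lemma}

\begin{proof}
Inserting the factor $(H/|h|)^\epsilon\geq1$ bounds the sum by
\[
2H^\epsilon\prod_\ell\Big(1+\frac{\gcd(\ell,\Delta)}{\ell(\ell^\epsilon-1)}\Big).
\]
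The factors with $\ell\nmid\Delta$ are $1+O(\ell^{-1-\epsilon})$, so their product is $O(1)$. Each of the other $\omega(\Delta)$ factors is $O(1)$.
\end{proof}

\section{Final estimates}

Fix $h$ and write $r=r_h$. Let $\psi$ be periodic modulo an integer $v\geq1$ coprime to $r$, and put
\[
\widehat\psi(\bn)=\frac1{v^2}\sum_{\bu\bmod v}\psi(\bu)e_v(\bn\cdot\bu).
\]
Poisson summation in a residue class modulo $vr$ gives
\[
\sum_{\bx\equiv\bu\bmod vr}w(\bx/H)=\frac{H^2}{v^2r^2}\sum_{\bn\in\Z^2}\widehat w\Big(\frac{H\bn}{vr}\Big)e_{vr}(\bn\cdot\bu).
\]
Choose integers $\overline r,\overline v$ with $r\overline r+v\overline v=1$, so that $e_{vr}(t)=e_v(\overline rt)e_r(\overline vt)$. Multiply by $\psi(\bu)$ and sum over the classes $\bu$ with $r\mid F(\bu)$. By the Chinese remainder theorem and the support of $\widehat w$, this yields
\begin{equation}\label{eq:poisson}
T_h(\psi)=\frac{H^2}{r^2}\sum_{|\bn|<vr/(2H)}\widehat w\Big(\frac{H\bn}{vr}\Big)\,\widehat\psi(\overline r\bn)\,\Phi(r;\overline v\bn).
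\end{equation}
Since $r\leq H$, every frequency here has $|\bn|<v/2$. \emph{The vectors $\overline r\bn$ in~\eqref{eq:poisson} are therefore distinct modulo $v$.}

First take $\psi=1$ and $v=1$. Only $\bn=\bzero$ occurs, and Lemma~\ref{lemma:phi} gives
\begin{equation}\label{eq:diag}
T_h(1)\ll\frac{H^{2+\epsilon}}{r}.
\end{equation}

Now take $\psi=\psi_p\psi_q$ and $v=pq\leq Q^2$, where $p,q\in\cP_h$ are distinct. Then $\widehat\psi(\bzero)$ is the product of the means of $\psi_p$ and $\psi_q$, so it is zero. Also $\sum_{\bn\bmod v}|\widehat\psi(\bn)|^2\leq1$ by Parseval's identity. Applying the Cauchy--Schwarz inequality to~\eqref{eq:poisson}, and then Lemma~\ref{lemma:phi}, we get
\[
|T_h(\psi_p\psi_q)|^2\ll\frac{H^4}{r^4}\sum_{0<|\bn|\leq Q^2r/H}|\Phi(r;\overline v\bn)|^2
\ll\frac{H^{4+\epsilon}}{r^3}\sum_{0<|\bn|\leq Q^2r/H}\gcd(r,\Delta(\bn)).
\]
Each term of the last sum has $1/r\leq Q^2/(H|\bn|)$ and $|\bn|\leq Q^2$. Hence
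\begin{equation}\label{eq:offdiag}
|T_h(\psi_p\psi_q)|^2\ll Q^2H^{3+\epsilon}\,\frac{U_h}{r_h},
\qquad\text{where}\quad
U_h=\sum_{0<|\bn|\leq Q^2}\frac{\gcd(r_h,\Delta(\bn))}{r_h|\bn|}.
\end{equation}

It remains to sum over $h$. The integers $\Delta(\bn)$ in~\eqref{eq:offdiag} do not depend on $h$, and they have size $H^{O(1)}$ because $|k|\ll H^d$. So Lemma~\ref{lemma:rankin} gives
\[
\sum_h\frac1{r_h}\ll H^\epsilon,
\qquad
\sum_hU_h\ll H^\epsilon\sum_{0<|\bn|\leq Q^2}\frac1{|\bn|}\ll Q^2H^\epsilon.
\]
We combine \eqref{eq:slice}, \eqref{eq:sieve}, \eqref{eq:diag} and \eqref{eq:offdiag}, and apply the Cauchy--Schwarz inequality in $h$:
\begin{align*}
M_{f,g}(B;k)&\ll\frac{H^{2+\epsilon}}{Q}\sum_h\frac1{r_h}
+QH^{3/2+\epsilon}\Big(\sum_h\frac1{r_h}\Big)^{1/2}\Big(\sum_hU_h\Big)^{1/2}\\
&\ll H^\epsilon\Big(\frac{H^2}{Q}+Q^2H^{3/2}\Big).
\end{align*}
Since $Q=H^{1/6}$ and $H\ll B$, this is $O(B^{11/6+\epsilon})$. Theorem~\ref{theo:general} follows.\qed

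\end{document}
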